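# A short proof of optimal recovery from clipped heavy-tailed designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main recovery theorem of Wei's thesis (arXiv:2003.02468) says that the $\ell_1$-penalized likelihood estimator of a generalized linear model attains the minimax rates once its covariates are clipped. It assumes more than 15 moments of the covariates and more than 5 of the noise. We give a short proof from textbook inequalities. It treats $\ell_1$-balls and sparse vectors together, needs only 8 and 4 moments, and gives a smaller failure probability. An appendix proves the thesis's single-index theorems without chaining.

## 1. The theorem and what is new

### Setting

Let $(x_i,y_i)_{i\le N}$ be independent copies of $(x,y)\in\mathbb R^d\times\mathbb R$, and let $P_N$ denote the sample average. In moment bounds, $x_j$ is the $j$th coordinate of $x$. Let $g$ be twice differentiable with $0<g''\le D_{\max}$. Assume that
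$$\xi=y-g'(\langle x,\theta^*\rangle)\quad\text{satisfies}\quad \mathbb E[\xi\mid x]=0,$$
as in any generalized linear model with canonical link. For all unit vectors $\mathbf v$ and all $j$, assume
$$\mathbb E\langle x,\mathbf v\rangle^2\ge\kappa>0,\qquad \mathbb E\langle x,\mathbf v\rangle^4\le\nu,\qquad \mathbb E|x_j|^q\le M,\qquad \mathbb E|\xi|^{q'}\le M,$$
where we take $M\ge\max(1,\nu)$. Put
$$L=\log(ed),\qquad \tau=(N/L)^{1/4},\qquad R=\|\theta^*\|_1,\qquad K=\sqrt{8\nu/\kappa},\qquad D_{\min}=\inf_{|t|\le5KR}g''(t).$$
A tilde denotes clipping to $[-\tau,\tau]$, coordinatewise for vectors. The estimator $\hat\theta$ minimizes
$$\ell(\theta)+\lambda\|\theta\|_1,\qquad \ell(\theta)=P_N\big[g(\langle\tilde x,\theta\rangle)-y\langle\tilde x,\theta\rangle\big].$$
The response is not clipped.

### Previous results

Wei [1, Theorem 2.2.2] assumes $q>15$, $q'>5$ and $N\ge C_1\beta^2(1+R^2)L$. For $\beta,u,v,w>7$, write $B=wu^2v+w\beta^{3/4}$. His proof concludes that, for suitable $\lambda$,
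$$\|\hat\theta-\theta^*\|_2^2\le C\,\frac{1+D_{\max}}{D_{\min}}\,(B+\beta)\,R\sqrt{L/N}.\tag{1}$$
The failure probability is at most a constant times
$$\begin{aligned}&e^{-\beta}+e^{-v^2}+u^{-q}(ed)^{1-c_0/2}+(u^{-q/4}+u^{-q'})(ed)^{-c_0/2}\\&\qquad+(eN)^{1-q/10}(\log eN)^{q/5}w^{-q/5}+(eN)^{1-q'/4}(\log eN)^{q'/2}w^{-q'},\end{aligned}\tag{2}$$
where $c_0>0$ is an absolute constant. His $D_{\min}$ has an unspecified constant $c_1(\nu,\kappa)$ in place of $5K$.

The companion result [1, Theorem 2.2.5] treats $s$-sparse $\theta^*$ with $\|\theta^*\|_2\le1$ and $N\ge C_1\beta^2(1+s)L$. With the same probability, it gives
$$\|\hat\theta-\theta^*\|_2\le C\,\frac{1+D_{\max}}{D_{\min}}\,B\sqrt{sL/N}.\tag{3}$$
The printed statements of both theorems misplace constants and are false if read literally. Section 5 gives a counterexample. We prove (1) and (3) with failure probability (2).

Without clipping, Lecué and Mendelson [2] obtain the $\ell_1$-ball rate in the linear model from order $\log d$ moments. Fan, Wang and Zhu [3] and Zhu and Zhou [4] clip both covariates and response and need four moments. However, they assume bounded $R$, and their sparse bounds require $N\gtrsim s^2\log d$. Wei's earlier paper [5] treats the sparse linear model with more than 20 moments. Later sparse results with few moments use other procedures, such as Huber regression [6] or median-of-means gradient iterations [7]. None of these contains Wei's theorem, and I know of no proof of it other than the one in [1].

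### The result

**Theorem 1.** *Let $q\ge8$, $q'\ge4$, $N\ge(1+R^2)L$, $A\ge1$ and*
$$\lambda\ge16M(1+D_{\max})A\sqrt{L/N}.$$
*Outside an event of probability at most*
$$e^{-cN}+(ed)^{-A}+C_{q'}N^{1-q'/4}A^{-q'}+C_qN^{1-q/8}A^{-q/4},\tag{4}$$
*a minimizer exists, and every minimizer satisfies*
$$\|\hat\theta-\theta^*\|_2^2\le\frac{C\lambda R}{D_{\min}}\qquad\text{and}\qquad\|\hat\theta-\theta^*\|_2\le\frac{C\lambda\sqrt s}{D_{\min}}.$$
*Here $s$ is the number of nonzero coordinates of $\theta^*$. The constants $C$ and $1/c$ are bounded by polynomials in $M$ and $1/\kappa$, and $C_p$ depends only on $p$.*

**Theorem 1 implies (1)–(3).** Take $A=(q+c_0)B$, the smallest permitted $\lambda$, and $C_1\ge\max(1,1/c)$. In the sparse case, note that $R^2\le s$. The error bounds (1) and (3) follow at once. For the probability, we have $e^{-cN}\le e^{-\beta}$ and
$$(ed)^{-A}\le e^{-qu}(ed)^{-c_0}\le u^{-q}(ed)^{-c_0}.$$
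Since $A\ge w$, the last two terms of (4) are at most constant multiples of the last two terms of (2).

### What is simpler

The proof in [1, §§2.3–2.5] has more than twenty lemmas. It bounds the gradient through the Montgomery-Smith inequality and seven lemmas on order statistics. It obtains curvature from VC theory, Dudley's integral and Maurey's method, with a second argument for large $N$. It combines these through three critical radii, computed separately for (1) and (3).

We use none of this. The main observation is that the noise can be clipped in the analysis, although the estimator does not clip it. The gradient is then an average of bounded vectors plus a remainder. Because $\|\tilde x\|_\infty\le\tau$, one scalar average of overshoots controls all $d$ coordinates of that remainder. So no union bound is ever applied to a heavy-tailed quantity.

The division into a gradient bound and a curvature bound is that of Negahban et al. [8]. Lemma 1 is the usual Bernstein argument, applied to clipped products in [3, 4]. Section 3 adapts the standard truncation and contraction argument (see [4], [9, Chapter 9] and [10]), which we need on only one set of directions.

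### Tools

We use three standard inequalities; see [11, 12].

- **Rosenthal.** For i.i.d. real $V_i$ and $p\ge2$,
$$\mathbb E\Big|\sum_{i\le N}(V_i-\mathbb EV)\Big|^p\le C_p\big(N\mathbb E|V|^p+(N\mathbb EV^2)^{p/2}\big).$$
- **Symmetrization and contraction.** Let $z$ be a bounded random vector, $\psi$ a $\Lambda$-Lipschitz function, $S$ a bounded set and $\varepsilon$ an independent random sign. Then
$$\mathbb E\sup_{\mathbf v\in S}(\mathbb E-P_N)\psi(\langle z,\mathbf v\rangle)\le2\Lambda\,\mathbb E\sup_{\mathbf v\in S}\langle P_N\varepsilon z,\mathbf v\rangle.$$
- **Bounded differences.** If changing one observation changes $F$ by at most $b/N$, then $\mathbb P(F>\mathbb EF+t)\le e^{-2Nt^2/b^2}$.

Throughout Sections 2–4 we have
$$N=\tau^4L,\qquad \tau\ge1,\qquad R\le\tau^2,\qquad\lambda\tau^2\ge16M(1+D_{\max})A.$$

## 2. The gradient

**Lemma 1 (bounded vectors).** *Let $Z\in\mathbb R^d$ satisfy $|Z_j|\le\tau^2$ and $\mathbb EZ_j^2\le M$ for all $j$. Then $Y=\tau^2\|(P_N-\mathbb E)Z\|_\infty$ satisfies*
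$$\mathbb EY\le3M,\qquad \mathbb P(Y>5MA)\le(ed)^{-A}.$$

*Proof.* The variable $T=(Z_j-\mathbb EZ_j)/(2\tau^2)$ is centered and lies in $[-1,1]$. On that interval $e^t\le1+t+t^2$, so $\mathbb Ee^{\pm T}\le e^{M/(4\tau^4)}$. Multiply over the sample and sum over coordinates and signs:
$$\mathbb Ee^{LY/2}\le2d\,e^{ML/4}\le e^{3ML/2}.$$
Jensen's and Markov's inequalities give the two claims. ∎

**Lemma 2 (overshoots).** *Let $X$ be real with $\mathbb E|X|^r\le M$, where $r\ge4$, and let $W=|X-\tilde X|$. For $2\le p\le r$,*
$$\tau^3\,\mathbb EW\le M\tau^{4-r},\qquad \mathbb E\big|\tau^3(P_N-\mathbb E)W\big|^p\le C_pM^p\tau^{4-r}L^{-p/2}.$$

*Proof.* Put $V=W/\tau$. For $1\le k\le r$ we have $V^k\le|X/\tau|^r$, and hence
$$N\,\mathbb EV^k\le\mu:=ML\tau^{4-r}.$$
The case $k=1$ is the first claim. Next, $\tau^3(P_N-\mathbb E)W=L^{-1}\sum_i(V_i-\mathbb EV)$. By Rosenthal's inequality its $p$th absolute moment is at most $C_pL^{-p}(\mu+\mu^{p/2})$. Both $\mu$ and $\mu^{p/2}$ are at most $M^pL^{p/2}\tau^{4-r}$. ∎

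**Proposition 3.** *We have $\|\nabla\ell(\theta^*)\|_\infty\le\lambda/2$, except with probability at most the sum of the last three terms of (4).*

*Proof.* Put
$$W_0=|\xi-\tilde\xi|,\qquad W_*=\sum_j|\theta_j^*|\,|x_j-\tilde x_j|.$$
We have $-\nabla\ell(\theta^*)=P_N\big[(y-g'(\langle\tilde x,\theta^*\rangle))\tilde x\big]$. Since $g'$ is $D_{\max}$-Lipschitz,
$$\big|y-g'(\langle\tilde x,\theta^*\rangle)-\tilde\xi\big|\le W_0+D_{\max}W_*.$$
Also $\mathbb E\xi\tilde x=0$ and $\|\tilde x\|_\infty\le\tau$, so $\|\mathbb E\tilde\xi\tilde x\|_\infty\le\tau\,\mathbb EW_0$. Therefore
$$\tau^2\|\nabla\ell(\theta^*)\|_\infty\le\tau^2\|(P_N-\mathbb E)\tilde\xi\tilde x\|_\infty+\tau^3(\mathbb E+P_N)W_0+D_{\max}\,\tau^3P_NW_*.\tag{5}$$

*First term.* By Cauchy–Schwarz, $\mathbb E\xi^2x_j^2\le M$. By Lemma 1, the term is at most $5MA$ except with probability $(ed)^{-A}$.

*Second term.* Apply Lemma 2 to $\xi$ with $p=r=q'$. It gives $\tau^3\mathbb EW_0\le M$ and, by Markov's inequality,
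$$\mathbb P\big(\tau^3(P_N-\mathbb E)W_0>MA\big)\le C_{q'}\tau^{4-q'}L^{-q'/2}A^{-q'}\le C_{q'}N^{1-q'/4}A^{-q'}.$$
Outside this event the term is at most $3MA$.

*Third term.* Apply Lemma 2 to each $x_j$ with $r=q$ and $p=q/4$. It gives $\tau^3\mathbb EW_*\le RM\tau^{4-q}\le M$. By Minkowski's inequality, Markov's inequality and $R\le\tau^2$,
$$\mathbb P\big(\tau^3(P_N-\mathbb E)W_*>MA\big)\le C_qR^{q/4}\tau^{4-q}L^{-q/8}A^{-q/4}\le C_qN^{1-q/8}A^{-q/4}.$$
Outside this event the term is at most $2D_{\max}MA$.

The three bounds sum to at most $8M(1+D_{\max})A\le\lambda\tau^2/2$. ∎

## 3. Curvature

Define
$$\psi(t)=\min(t^2,K^2),\qquad z=\tilde x\,\mathbf 1\{|\langle\tilde x,\theta^*\rangle|\le KR\},$$
$$a=\frac{\kappa}{56KM},\qquad S=\{\mathbf v:\|\mathbf v\|_2=1,\ \|\mathbf v\|_1\le a\tau^2\}.$$
The function $\psi$ is $2K$-Lipschitz.

**Proposition 4.** *Let $c=\kappa^2/(8K^4)$. With probability at least $1-e^{-cN}$, we have $P_N\psi(\langle z,\mathbf v\rangle)\ge\kappa/4$ for every $\mathbf v\in S$.*

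*Proof.* We may assume that $S$ is nonempty. Fix $\mathbf v\in S$. Since $\psi(t)\ge t^2-t^4/K^2$,
$$\mathbb E\psi(\langle x,\mathbf v\rangle)\ge\kappa-\nu/K^2=7\kappa/8.$$
By Lemma 2, replacing $x$ by $\tilde x$ lowers this expectation by at most
$$2K\|\mathbf v\|_1\max_j\mathbb E|x_j-\tilde x_j|\le2KaM.$$
Minkowski's inequality gives $\mathbb E\langle\tilde x,\theta^*\rangle^4\le\nu R^4$. So replacing $\tilde x$ by $z$ lowers it further by at most
$$K^2\,\mathbb P(|\langle\tilde x,\theta^*\rangle|>KR)\le\nu/K^2=\kappa/8.$$
Thus $\mathbb E\psi(\langle z,\mathbf v\rangle)\ge3\kappa/4-2KaM$.

Let $F=\sup_{\mathbf v\in S}(\mathbb E-P_N)\psi(\langle z,\mathbf v\rangle)$. Symmetrization, contraction and Lemma 1 applied to $\varepsilon z$ give
$$\mathbb EF\le4Ka\tau^2\,\mathbb E\|P_N\varepsilon z\|_\infty\le12KaM.$$
By bounded differences with $b=K^2$, we have $F\le12KaM+\kappa/4$ except with probability $e^{-cN}$. In that case, for all $\mathbf v\in S$,
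$$P_N\psi(\langle z,\mathbf v\rangle)\ge\kappa/2-14KaM=\kappa/4.\qquad∎$$

## 4. Proof of Theorem 1

Assume the conclusions of Propositions 3 and 4. By convexity, $\ell(\theta)\ge\ell(\theta^*)-\frac\lambda2\|\theta-\theta^*\|_1$. The penalized objective is therefore coercive and has a minimizer. For any minimizer $\hat\theta$, put
$$h=\hat\theta-\theta^*,\qquad r=\|h\|_2,\qquad m=\sum_j\min(|\theta_j^*|,|h_j|)\le\min(R,\sqrt s\,r).$$
Both bounds of the theorem follow from
$$r^2\le C\lambda m/D_{\min},\qquad C=\max(8/\kappa,\,a^{-2}),\tag{6}$$
which we now prove. We may assume $r>0$.

Let $Q=\langle\nabla\ell(\hat\theta)-\nabla\ell(\theta^*),h\rangle$, which is nonnegative by convexity. Optimality gives $\langle\nabla\ell(\hat\theta),h\rangle\le\lambda(\|\theta^*\|_1-\|\hat\theta\|_1)$. Together with Proposition 3, this yields
$$Q+\frac\lambda2\|h\|_1\le\lambda\sum_j\big(|\theta_j^*|+|h_j|-|\theta_j^*+h_j|\big)\le2\lambda m.\tag{7}$$
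In particular, $r\le\|h\|_1\le4m\le4R$.

*Case 1: $h/r\notin S$.* Then $\|h\|_1>a\tau^2r$. Since $R\le\tau^2$ and $\lambda\tau^2\ge16D_{\min}$,
$$r^2\le\frac{\|h\|_1^2}{a^2\tau^4}\le\frac{16mR}{a^2\tau^4}\le\frac{\lambda m}{a^2D_{\min}}.$$

*Case 2: $h/r\in S$.* If $|t|\le KR$, then $[t-rK,t+rK]\subseteq[-5KR,5KR]$. We have $g''\ge D_{\min}$ on this interval and $g''\ge0$ everywhere. Hence, for every real $b$,
$$\big(g'(t+rb)-g'(t)\big)\,rb\ge D_{\min}\,r^2\psi(b).$$
Now $Q$ is the sample average of the left side with $t=\langle\tilde x,\theta^*\rangle$ and $b=\langle\tilde x,h/r\rangle$. The terms with $|t|>KR$ are nonnegative. So (7) and Proposition 4 give
$$2\lambda m\ge Q\ge D_{\min}\,r^2P_N\psi(\langle z,h/r\rangle)\ge D_{\min}\,r^2\kappa/4.$$

This proves (6) in both cases. ∎

**Remark.** Six moments of the covariates suffice if one accepts a weaker tail. For $q\ge6$, Markov's inequality bounds the third term of (5) by $2D_{\max}MA$ except with probability $\tau^{6-q}/A$. This quantity replaces the last term of (4), and nothing else changes.

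## 5. The constants printed in the thesis

The statement of [1, Theorem 2.2.2] omits $D_{\max}$ from its condition on $\lambda$. It also displays the conclusion as $\|\hat\theta-\theta^*\|_2^2\le\lambda R$, with no constant. Its proof includes $D_{\max}$ in $\lambda$ and ends with (1).

The statement of [1, Theorem 2.2.5] displays (3), but takes $\lambda=C_2B\frac{1+D_{\max}}{D_{\min}}\sqrt{L/N}$. This differs from our choice by the factor $1/D_{\min}$, which equals 1 in the linear model.

Neither printed version holds in general. Take $d=1$, $\theta^*=1$, $x=\pm\frac12$ with equal probabilities, $g(t)=\gamma t^2/2$ and independent standard normal $\xi$. No clipping occurs, and $\hat\theta$ is the soft-thresholding of $1+4P_N(\xi x)/\gamma$ at level $4\lambda/\gamma$. Thus
$$|\hat\theta-\theta^*|\ge\min(1,2\lambda/\gamma)\qquad\text{whenever }|P_N\xi x|\le\lambda/2.$$
Fix $\beta,u,v,w$ large and let $N\to\infty$. In both of the following cases, this event has probability close to 1 while (2) is close to 0.

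- For $\gamma=1$ and $\lambda=1/2$, the squared error is at least $1>\lambda R$.
- For the printed sparse choice of $\lambda$, the right side of (3) is $(C/C_2)\lambda$. The error is at least $2\lambda/\gamma$, which is larger when $\gamma$ is small.

So the factor $C/D_{\min}$ in Theorem 1 cannot be dropped.

## Appendix. The single-index theorems without chaining

The other recovery results of the thesis are [1, Theorems 3.3.1 and 3.3.2], due to Goldstein, Minsker and Wei [13]. Their proof uses generic chaining in three regimes and the majorizing measure theorem. Rotational symmetry makes both unnecessary. We condition on the index, as Plan, Vershynin and Yudovina [14] do for Gaussian designs, and use the classical Jensen comparison of spherical and Gaussian vectors. This appendix is independent of Sections 2–5 and has its own notation.

Let $x=\mu U$ be isotropic, where $U$ is uniform on the sphere of radius $\sqrt d$ and $\mu\ge0$. Let $y=f(\langle x,\theta^*\rangle,\delta)$, where $\|\theta^*\|_2=1$ and $\mu,U,\delta$ are independent. Put $\zeta=\mu y$, and assume $\mathbb E|\zeta|^{2+2\alpha}\le\phi$ for some $\alpha>0$. Let $\tilde\zeta$ be $\zeta$ clipped at level $N^{1/(2+2\alpha)}$, and set
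$$b=P_N\tilde\zeta U,\qquad\eta=\mathbb E\,y\langle x,\theta^*\rangle.$$
For a nonempty subset $T$ of the Euclidean unit ball, write $H_T(z)=\sup_{t\in T}\langle z,t\rangle$. Let $\omega(T)=\mathbb EH_T(G)$, with $G$ standard Gaussian.

**Theorem 2.** *For $\beta\ge1$, with probability at least $1-4e^{-\beta}$,*
$$H_T(b-\eta\theta^*)\le\epsilon_T:=C(\alpha,\phi)\,\beta\,\frac{\omega(T)+1}{\sqrt N}.$$

*Proof.* Constants $C$ depend only on $\alpha$ and $\phi$. Put $Z=\langle U,\theta^*\rangle$ and write $b=(P_N\tilde\zeta Z)\theta^*+b^\perp$. Then
$$H_T(b-\eta\theta^*)\le|P_N\tilde\zeta Z-\eta|+H_T(b^\perp).$$

*The parallel part.* The even moments of $Z$ are at most those of a standard normal variable. Hölder's inequality therefore bounds $\mathbb E|\zeta|^{2+\alpha}|Z|$ and $\mathbb E\zeta^2Z^2e^{|Z|}$ by $C$. We also have
$$\eta=\mathbb E\zeta Z,\qquad|\zeta-\tilde\zeta|\le|\zeta|^{2+\alpha}/\sqrt N,\qquad|\tilde\zeta|\le\sqrt N.$$
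Using $e^t\le1+t+t^2e^{|t|}$, we obtain
$$\mathbb Ee^{\pm\tilde\zeta Z/\sqrt N}\le1\pm\eta/\sqrt N+C/N.$$
Hence $\mathbb E\exp\big(\pm\sqrt N(P_N\tilde\zeta Z-\eta)\big)\le e^C$. So $|P_N\tilde\zeta Z-\eta|\le(C+\beta)/\sqrt N$ except with probability $2e^{-\beta}$.

*The orthogonal part.* This vanishes if $d=1$, so let $d\ge2$. Condition on all $(\mu_i,Z_i,\delta_i)$, which fixes every $\tilde\zeta_i$. Then
$$b^\perp=\sum_ic_iV_i,\qquad c_i=\tilde\zeta_i\sqrt{d-Z_i^2}\,/N,$$
where the $V_i$ are independent and uniform on the unit sphere of $(\theta^*)^\perp$.

Take independent $\chi_{d-1}$ variables $\rho_i$. The vectors $\rho_iV_i$ are standard Gaussian in $(\theta^*)^\perp$, and $\mathbb E\rho\ge\sqrt{2(d-1)/\pi}\ge\sqrt d/2$. Thus $\Gamma=\sum_ic_i\rho_iV_i/\mathbb E\rho$ is $\sigma$ times a standard Gaussian vector in $(\theta^*)^\perp$, where
$$\sigma^2\le4P_N\tilde\zeta^2/N.$$
Averaging $\Gamma$ over the $\rho_i$ gives $b^\perp$.

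The function $H_T$ is convex and 1-Lipschitz. Adding the missing Gaussian coordinate and using Jensen's inequality gives $\mathbb EH_T(\Gamma)\le\sigma\omega(T)$. Gaussian concentration [11] states that $\mathbb Ee^{t(F(G)-\mathbb EF(G))}\le e^{t^2/2}$ for 1-Lipschitz $F$. So, conditionally and for $t>0$, Jensen's inequality gives
$$\mathbb Ee^{tH_T(b^\perp)}\le\mathbb Ee^{tH_T(\Gamma)}\le e^{t\sigma\omega(T)+t^2\sigma^2/2}.$$
Therefore $H_T(b^\perp)\le\sigma(\omega(T)+\sqrt{2\beta})$ except with probability $e^{-\beta}$.

Finally, $\tilde\zeta^2/N\le1$ and $e^t\le1+2t$ on $[0,1]$. Unconditionally, this gives $\mathbb E\exp(P_N\tilde\zeta^2)\le\exp(2\mathbb E\zeta^2)$. Hence $\sigma^2\le4(C+\beta)/N$ except with probability $e^{-\beta}$. Combining the three bounds proves the claim. ∎

Both estimators in [1, Chapter 3] use the loss $\|\theta\|_2^2-2\langle b,\theta\rangle$. Moving from $\eta\theta^*$ to $\eta\theta^*+h$ changes this loss by $\|h\|_2^2-2\langle b-\eta\theta^*,h\rangle$. Let $h$ be the error of a minimizer, and work on the event of Theorem 2.

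**Constrained estimator.** Minimize over a closed set $\Theta$ containing $\eta\theta^*$. Let $T$ be the set of unit vectors in the cone generated by $\Theta-\eta\theta^*$. Then $\|h\|_2\le2\epsilon_T$. This is [1, Theorem 3.3.1].

**Penalized estimator.** Add the penalty $\lambda\|\theta\|$, where $\|\cdot\|\ge\|\cdot\|_2$ is a norm with unit ball $T$, and take $\lambda>4\epsilon_T$. If $h\ne0$, then
$$\|h\|_2^2<\lambda\Big(\tfrac12\|h\|+\|\eta\theta^*\|-\|\eta\theta^*+h\|\Big)\le\tfrac32\lambda\|h\|.$$
Let $\Psi$ be the supremum of $\|h\|/\|h\|_2$ over all nonzero $h$ for which the bracket is nonnegative. Then $\|h\|_2<\frac32\lambda\Psi$. This is [1, Theorem 3.3.2].
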